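\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathbf i}

\begin{document}
\title[Limit behaviors of numerical discretizations: a short proof]
{A short proof of the limit theorems for numerical discretizations
of time-homogeneous Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To quantify the approximation of ergodic limits, Chen, Dang, Hong and Song
proved a strong law of large numbers and a central limit theorem for time
averages of numerical discretizations of Markov processes. We give a short and
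elementary proof of both theorems, under weaker hypotheses. The main step shows
that the characteristic function of the time integral is almost multiplicative
in time, and takes one application of the Cauchy--Schwarz inequality. The proof
uses no martingale, no Poisson equation and no ergodic theorem.
\end{abstract}
\maketitle

\section{Introduction}
Autonomous stochastic ordinary, partial and functional differential equations
generate time-homogeneous Markov processes. When such a process
$\{X_t\}_{t\ge0}$ forgets its initial value fast enough, the time-average
$\frac1T\int_0^Tf(X_t)\dd t$ obeys the strong law of large numbers (LLN), with
limit $\mu(f):=\int f\dd\mu$ for the invariant measure $\mu$. It also obeys the
central limit theorem (CLT)
\[
\frac1{\sqrt T}\int_0^T\big(f(X_t)-\mu(f)\big)\dd t
\overset{d}\longrightarrow\mathscr N(0,v^2)\quad\text{as }T\to\infty;
\]
see e.g.\ \cite{Kulik}. A computation only has access to a discretization of
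$X$. Do the two limit theorems survive this replacement, with the same $\mu(f)$
and the same $v^2$?

For specific equations this question has been studied through the Poisson
equation; see \cite{MST,LTX,Jin} for stochastic ordinary differential equations
and \cite{CDHZ} for parabolic stochastic partial differential equations. Chen,
Dang, Hong and Song \cite{CDHS} answer it for general Markov processes and
weighted H\"older test functionals, assuming strong mixing and uniform-in-time
strong convergence. For the CLT they extract a martingale from the
discretization, prove that its conditional variance is regular, identify the
limit of that variance, and prove a CLT for the resulting array by means of high
moment bounds. The shortest alternative known to us is that of D.~Jin
\cite[Theorem 3.2(1)]{Jin}, given for stochastic ordinary differential equations
and smooth test functions, where the strong error reduces the numerical CLT to
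the CLT for $X$. This leaves the main work to the latter theorem. Its standard
proof solves the Poisson equation, forms a martingale, and invokes the martingale
CLT together with a law of large numbers for the quadratic variation
\cite{GL,Bhattacharya}; see \cite{KW,Kulik,RJin} for processes that mix in a
Wasserstein distance.

This paper proves both theorems of \cite{CDHS} without that machinery (see
Theorems \ref{LLN} and \ref{CLT}). The key is the following observation. Let
$\varphi_t(\theta)$ be the characteristic function of
$\int_0^t(f(X_s)-\mu(f))\dd s$ for the stationary process. Then
\begin{equation}\label{key}
|\varphi_{s+t}(\theta)-\varphi_s(\theta)\varphi_t(\theta)|\le K\theta^2\sqrt s
\qquad\forall\; s,t\ge0,\ \theta\in\RR.
\end{equation}
Indeed, the difference is the covariance of two random variables, one of size
$|\theta|\sqrt s$ and the other of size $|\theta|$. When $\theta$ is of order
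$T^{-1/2}$, cutting $[0,T]$ into blocks of a fixed length $s$ and treating them
as independent therefore costs only $\mathcal O(s^{-1/2})$. The CLT follows,
and its variance needs no separate identification.

Several ingredients are borrowed. The passage from $X$ to its discretization in
Section \ref{transfer} is the argument of \cite{Jin}. Blocking goes back to
Bernstein \cite{Bernstein}. Comparing characteristic functions over adjacent
blocks of fixed length is the plan of Newman's CLT for associated variables
\cite{Newman}, where association supplies the needed inequality; for Markov
chains, fixed blocks are combined with martingales in \cite{Peligrad}. The
construction of the invariant measure and the change of initial value by
coupling are standard (cf.\ \cite{CDHS,Kulik}), and so is the subsequence
argument for the strong LLN (cf.\ \cite{Etemadi}). Our contribution is the
inequality \eqref{key}, for which we know no earlier reference, and its use in
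place of the martingale analysis.

Section \ref{prelim} fixes the setting and derives the basic estimates, and
Section \ref{main} states the main results. The strong LLN is proved in Section
\ref{secLLN} and the CLT in Section \ref{secCLT}. Appendix \ref{weak}, on which
nothing else depends, treats discretizations that converge only weakly.

\section{Preliminaries}\label{prelim}
Constants $K$ may depend on the test functional and on the constants in the
assumptions, but not on initial values, times, $\theta$ or step-sizes. Any
further dependence is shown by a subscript.

\subsection{Settings}
Let $(E,\|\cdot\|)$ be a real separable Banach space. For $p\ge1$ and
$\gamma\in(0,1]$, the space $\mathcal C_{p,\gamma}$ consists of all $f:E\to\RR$
with
\[
\|f\|_{p,\gamma}:=\sup_{x}\frac{|f(x)|}{1+\|x\|^{p/2}}
+\sup_{x\ne y}\frac{|f(x)-f(y)|}
{(1\wedge\|x-y\|^\gamma)(1+\|x\|^p+\|y\|^p)^{1/2}}<\infty .
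\]
For $0<a\le\gamma$ and $z\ge0$ we have $1\wedge z^\gamma\le z^a$. Hence, by the
Cauchy--Schwarz and Jensen inequalities, any $E$-valued random variables
$\xi,\eta$ satisfy
\begin{equation}\label{CS}
\E|f(\xi)-f(\eta)|\le\|f\|_{p,\gamma}\big(\E\|\xi-\eta\|^2\big)^{a/2}
\big(1+\E\|\xi\|^p+\E\|\eta\|^p\big)^{1/2}.
\end{equation}

Besides L\'evy's continuity theorem, we use two textbook facts about probability
measures on a complete separable metric space.
\begin{itemize}
\item[(F1)] The distance
$d_{BL}(\nu,\nu'):=\sup\{|\nu(g)-\nu'(g)|:\ |g|\le1,\ \mathrm{Lip}(g)\le1\}$ is
complete and metrizes weak convergence
\cite[Theorem 11.3.3 and Corollary 11.5.5]{Dudley}.
\item[(F2)] If $\nu_n\to\nu$ weakly, $g$ is continuous and
$\sup_n\nu_n(g^2)<\infty$, then $g\in L^1(\nu)$ and $\nu_n(g)\to\nu(g)$, by
uniform integrability.
\end{itemize}

Let $\{X^x_t\}_{t\ge0}$, $x\in E$, be a time-homogeneous Markov family on one
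filtered probability space, with $X_0^x=x$ and $P_tg(x):=\E g(X^x_t)$. As is
implicit in \cite{CDHS}, the processes are progressively measurable, so that
time integrals make sense. We write
$\E_\nu F(X):=\int\E F(X^y)\,\nu(\mathrm dy)$ for the expectation with initial
law $\nu$.

The step-size is $\Delta=(h,\tau)\in[0,\tilde h]\times(0,\tilde\tau]$ with
$\tilde h,\tilde\tau\le1$, where $h=0$ means that only time is discretized. The
discretization takes values in a closed subspace $E^h\subset E$, with $E^0=E$.
It is denoted by $\{Y^{y,\Delta}_{t_k}\}_{k\in\mathbb N}$, where $t_k:=k\tau$
and $y\in E^h$ is the initial value, and we put
$Y^{y,\Delta}_t:=Y^{y,\Delta}_{t_k}$ for $t\in[t_k,t_{k+1})$. The approximation
of $X^x$ starts from a point $x^h\in E^h$, and $x^h=x$ if $x\in E^h$.

\subsection{Limit behaviors of the Markov process}
Assumptions \ref{a1}--\ref{a3} below are those of \cite{CDHS}.

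\begin{assp}\label{a1}
There are $r\ge2$, $\tilde r\ge1$, $\gamma_1\in(0,1]$, $\beta\in[0,r-1]$,
$L_1,L_2>0$ and a continuous function $\rho\ge0$ with
$\int_0^\infty\rho^{\gamma_1}(t)\dd t<\infty$ such that, for all $x,y\in E$ and
$t\ge0$,
\begin{itemize}
\item[(i)] $\E\|X^x_t\|^r\le L_1(1+\|x\|^{\tilde rr})$;
\item[(ii)] $(\E\|X^x_t-X^y_t\|^2)^{1/2}\le
L_2\|x-y\|(1+\|x\|^\beta+\|y\|^\beta)\rho(t)$.
\end{itemize}
\end{assp}

\begin{lemma}\label{basic}
Let Assumption \textup{\ref{a1}} hold.
\begin{itemize}
\item[(i)] There is a unique invariant probability measure $\mu$. It is the weak
limit of the law of $X_t^x$ as $t\to\infty$ for every $x$, and
$\mu(\|\cdot\|^r)\le L_1$.
\item[(ii)] Let $f\in\mathcal C_{p,\gamma}$ with
\begin{equation}\label{condX}
\gamma\in[\gamma_1,1],\qquad p\tilde r+2(1+\beta)\gamma\le r .
\end{equation}
Then the function
\[
V(x):=\int_E\int_0^\infty\E|f(X^x_t)-f(X^y_t)|\dd t\,\mu(\mathrm dy)
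\]
satisfies $V(x)\le K(1+\|x\|)^{r/2}$, so that $\mu(V^2)\le K$. Moreover,
$I_t:=\int_0^t(f(X_s)-\mu(f))\dd s$ satisfies
\begin{equation}\label{var}
\E_\mu I_t^2\le Kt,\qquad
\lim_{t\to\infty}\frac{\E_\mu I_t^2}{t}=v^2
:=2\mu\Big((f-\mu(f))\int_0^\infty(P_sf-\mu(f))\dd s\Big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $|g|\le1$ and $\mathrm{Lip}(g)\le1$. By Assumption \ref{a1}(ii),
\[
|P_tg(x)-P_tg(y)|\le K\rho(t)\|x-y\|(1+\|x\|+\|y\|)^\beta .
\]
Since $1+\beta\le r$, Assumption \ref{a1}(i) then gives, for all $a,b\ge t$,
\[
|P_ag(x)-P_bg(y)|=\big|\E[P_tg(X^x_{a-t})-P_tg(X^y_{b-t})]\big|
\le K_{x,y}\,\rho(t).
\]
As $\inf_t\rho(t)=0$, the laws of $X^x_a$ are $d_{BL}$-Cauchy as $a\to\infty$,
and by (F1) they have a weak limit $\mu$ that does not depend on $x$. The
function $P_tg$ is bounded and continuous, so
$\mu(P_tg)=\lim_aP_{a+t}g(x)=\mu(g)$ and $\mu$ is invariant. If $\nu$ is
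invariant, then $\nu(g)=\nu(P_ag)\to\mu(g)$, so $\nu=\mu$. The moment bound is
the Fatou lemma with $x=0$.

(ii) By \eqref{condX}, $p\le r$ and $\beta\gamma_1+p\tilde r/2\le r/2-\gamma_1$.
Thus \eqref{CS} with $a=\gamma_1$ and Assumption \ref{a1} yield
\[
\E|f(X^x_t)-f(X^y_t)|\le K\rho^{\gamma_1}(t)\|x-y\|^{\gamma_1}
(1+\|x\|+\|y\|)^{r/2-\gamma_1}.
\]
Integrating in $t$ and $y$ proves the bound on $V$. Since
$\mu(f)=\mu(P_sf)$, we have $\int_0^\infty|P_sf-\mu(f)|\dd s\le V$. Therefore
the covariance $c(s):=\mu\big((f-\mu(f))(P_sf-\mu(f))\big)$ satisfies
\[
\int_0^\infty|c(s)|\dd s\le\mu\big(|f-\mu(f)|\,V\big)\le K .
\]
Now \eqref{var} follows from $\E_\mu I_t^2=2\int_0^t(t-s)c(s)\dd s$ and
dominated convergence.
\end{proof}

We write $I^x_t$ for $I_t$ when the process starts from $x$. The following CLT
for $X$ is proved in Section \ref{charfun}.

\begin{prop}\label{exact}
Let Assumption \textup{\ref{a1}} and \eqref{condX} hold. Then
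$T^{-1/2}I^x_T\overset{d}\longrightarrow\mathscr N(0,v^2)$ as $T\to\infty$, for
every $f\in\mathcal C_{p,\gamma}$ and $x\in E$.
\end{prop}

\section{Main results}\label{main}
The two conditions on the discretization concern its mixing and its strong
error.

\begin{assp}\label{a2}
For each $\Delta$ the discretization is a time-homogeneous Markov chain. There
are $q\ge2$, $\tilde q\ge1$, $\gamma_2\in(0,1]$, $\kappa\in[0,q-1]$, $L_3,L_4>0$
and functions $\rho^\Delta\ge0$ with
$\sup_\Delta\tau\sum_{k\ge0}(\rho^\Delta(t_k))^{\gamma_2}<\infty$ such that, for
all $\Delta$, $y,z\in E^h$ and $k\in\mathbb N$,
\begin{itemize}
\item[(i)] $\E\|Y^{y,\Delta}_{t_k}\|^q\le L_3(1+\|y\|^{\tilde qq})$;
\item[(ii)] $(\E\|Y^{y,\Delta}_{t_k}-Y^{z,\Delta}_{t_k}\|^2)^{1/2}\le
L_4\|y-z\|(1+\|y\|^\kappa+\|z\|^\kappa)\rho^\Delta(t_k)$.
\end{itemize}
\end{assp}

\begin{assp}\label{a3}
There are $\alpha_1,\alpha_2,L_5>0$ such that, with
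$|\Delta^\alpha|:=h^{\alpha_1}+\tau^{\alpha_2}$,
\[
\big(\E\|X^x_t-Y^{x^h,\Delta}_t\|^2\big)^{1/2}\le
L_5(1+\|x\|^{\tilde r\vee\tilde q})|\Delta^\alpha|
\qquad\forall\;\Delta,\ x\in E,\ t\ge0 .
\]
\end{assp}

Put $S^{y,\Delta}_k:=\sum_{i=0}^{k-1}f(Y^{y,\Delta}_{t_i})$. We first state the
strong LLN.

\begin{theorem}\label{LLN}
Let Assumptions \textup{\ref{a1}--\ref{a3}} hold, and let
\begin{equation}\label{condY}
\gamma\in[\gamma_2,1],\qquad p\tilde q+2(1+\kappa)\gamma\le q .
\end{equation}
Then for every $f\in\mathcal C_{p,\gamma}$ and $x\in E$,
\[
\lim_{|\Delta|\to0}\lim_{k\to\infty}\frac1kS^{x^h,\Delta}_k=\mu(f)
\quad\text{a.s.}
\]
More precisely, for each $\Delta$ the inner limit is almost surely a constant,
and these constants converge to $\mu(f)$.
\end{theorem}

The fluctuations around $\mu(f)$ are described by the CLT.

\begin{theorem}\label{CLT}
Let Assumptions \textup{\ref{a1}}, \textup{\ref{a2}(i)} and \textup{\ref{a3}}
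hold, together with \eqref{condX} and $p\le q$. Let $k$ and $\Delta$ vary in
such a way that
\begin{equation}\label{regime}
k\tau\to\infty,\qquad\sqrt{k\tau}\,|\Delta^\alpha|^\gamma\to0 .
\end{equation}
Then for every $f\in\mathcal C_{p,\gamma}$ and $x\in E$, with $v^2$ as in
\eqref{var},
\begin{equation}\label{clt}
\frac1{\sqrt{k\tau}}\sum_{i=0}^{k-1}
\big(f(Y^{x^h,\Delta}_{t_i})-\mu(f)\big)\tau
\overset{d}\longrightarrow\mathscr N(0,v^2).
\end{equation}
\end{theorem}

\begin{rem}
These statements contain Theorems 3.1 and 3.2 of \cite{CDHS}. The first of those
assumes $\gamma\in[\gamma_2,1]$ and $p(1+\tilde q)+2(1+\kappa)\gamma\le q$,
which implies \eqref{condY}. The second assumes
$\gamma\in[\gamma_1\vee\gamma_2,1]$, $k=\lceil\tau^{-1-2\lambda}\rceil$ with
$0<\lambda<\alpha_2\gamma$, $h\in\{0,\tau^{\alpha_2/\alpha_1}\}$, a tail
condition on $\rho^\Delta$, and
\[
\tilde q^2\big(3\vee(\tfrac1\lambda+1)\big)
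\big(p(\tilde q\vee\tilde r)+(3+4(\kappa\vee\beta))\gamma\big)\le q\wedge r .
\]
This gives \eqref{condX} and $p\le q$. It also gives \eqref{regime} as
$\tau\to0$, because $\tau^{-2\lambda}\le k\tau\le2\tau^{-2\lambda}$ and
$|\Delta^\alpha|\le2\tau^{\alpha_2}$. Thus the CLT needs neither the tail
condition nor Assumption \ref{a2}(ii), and the number of moments it requires
does not depend on $\lambda$.
\end{rem}

\section{Proof of the numerical strong LLN}\label{secLLN}
The variance bound gives convergence from one initial value, and coupling
extends it to all of them.

\subsection{Numerical invariant measure}
\begin{lemma}\label{basicY}
Let Assumption \textup{\ref{a2}} and \eqref{condY} hold, and let
$f\in\mathcal C_{p,\gamma}$. For each $\Delta$, the law of $Y^{y,\Delta}_{t_k}$
converges weakly as $k\to\infty$ to the unique invariant probability measure
$\mu^\Delta$ of the chain, and $\mu^\Delta(\|\cdot\|^q)\le L_3$. Moreover, for
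$y,z\in E^h$ and $k\ge1$,
\begin{gather}
\tau\sum_{i=0}^\infty\E|f(Y^{y,\Delta}_{t_i})-f(Y^{z,\Delta}_{t_i})|
\le K\|y-z\|^{\gamma_2}(1+\|y\|+\|z\|)^{q/2-\gamma_2},\label{coupY}\\
\int_{E^h}\E\big|\tau\big(S^{y,\Delta}_k-k\mu^\Delta(f)\big)\big|^2
\mu^\Delta(\mathrm dy)\le Kt_k .\label{varY}
\end{gather}
\end{lemma}

\begin{proof}
Assumption \ref{a2} and \eqref{condY} are Assumption \ref{a1} and \eqref{condX}
on the time grid, with $(q,\tilde q,\kappa,\gamma_2,\rho^\Delta)$ in place of
$(r,\tilde r,\beta,\gamma_1,\rho)$ and $\tau\sum_i$ in place of
$\int\mathrm dt$. So the proof of Lemma \ref{basic} applies word for word, up to
its last line. There the variance becomes
$\tau^2\sum_{i,j<k}c^\Delta(t_{|i-j|})\le2t_k\,\tau\sum_{i\ge0}|c^\Delta(t_i)|
\le Kt_k$, where $c^\Delta$ is the covariance of the stationary chain.
\end{proof}

\subsection{Proof of Theorem \ref{LLN}}
\textit{Step 1: For fixed $\Delta$, $k^{-1}S^{x^h,\Delta}_k\to\mu^\Delta(f)$
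a.s.} Since $f^+$ and $f^-$ belong to $\mathcal C_{p,\gamma}$, we may assume
$f\ge0$. By \eqref{varY},
\[
\int_{E^h}\E\sum_{n=1}^\infty
\big|n^{-2}S^{y,\Delta}_{n^2}-\mu^\Delta(f)\big|^2\mu^\Delta(\mathrm dy)
\le\sum_{n=1}^\infty\frac{K}{\tau n^2}<\infty .
\]
Hence there is $y\in E^h$ with $n^{-2}S^{y,\Delta}_{n^2}\to\mu^\Delta(f)$ a.s.
As $S^{y,\Delta}_k$ is nondecreasing in $k$ and $(n+1)^2/n^2\to1$, it follows
that $k^{-1}S^{y,\Delta}_k\to\mu^\Delta(f)$ a.s. By \eqref{coupY},
$\sup_k|S^{x^h,\Delta}_k-S^{y,\Delta}_k|<\infty$ a.s., so we may replace $y$ by
$x^h$.

\textit{Step 2: $\mu^\Delta(f)\to\mu(f)$ as $|\Delta|\to0$.} By Assumption
\ref{a3}, the laws of $X^0_{t_k}$ and $Y^{0,\Delta}_{t_k}$ are within
$L_5|\Delta^\alpha|$ of each other in $d_{BL}$. Letting $k\to\infty$ gives
$d_{BL}(\mu,\mu^\Delta)\le L_5|\Delta^\alpha|$. Since $\mu^\Delta(f^2)\le K$,
the claim follows from (F1) and (F2). \qed

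\section{Proof of the numerical CLT}\label{secCLT}
We prove \eqref{key}, deduce Proposition \ref{exact}, and then pass to the
discretization.

\subsection{A property of the characteristic function}\label{charfun}
For $\theta\in\RR$, set
\[
u_t(x):=\E e^{\ii\theta I^x_t},\qquad
\varphi_t=\varphi_t(\theta):=\mu(u_t)=\E_\mu e^{\ii\theta I_t}.
\]

\begin{lemma}\label{mult}
Under the hypotheses of Proposition \textup{\ref{exact}}, inequality \eqref{key}
holds, and for all $s,T>0$,
\begin{equation}\label{blocks}
\big|u_T(x)-\varphi_s^{\lfloor T/s\rfloor}\big|
\le|\theta|\big(V(x)+K\sqrt s\big)+\frac{K\theta^2T}{\sqrt s}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|e^{\ii a}-e^{\ii b}|\le|a-b|$, the definition of $V$ gives
\begin{equation}\label{osc}
|u_t(x)-\varphi_t|\le|\theta|\int_E\E|I^x_t-I^y_t|\,\mu(\mathrm dy)
\le|\theta|V(x)\qquad\forall\;t\ge0 .
\end{equation}
By the Markov property, $\varphi_{s+t}=\E_\mu[e^{\ii\theta I_s}u_t(X_s)]$. By
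invariance, $\E_\mu[u_t(X_s)-\varphi_t]=0$. Consequently,
\[
\varphi_{s+t}-\varphi_s\varphi_t
=\E_\mu\big[\big(e^{\ii\theta I_s}-1\big)\big(u_t(X_s)-\varphi_t\big)\big].
\]
The two factors are bounded by $|\theta||I_s|$ and $|\theta|V(X_s)$. The
Cauchy--Schwarz inequality and Lemma \ref{basic}(ii) now give \eqref{key}:
\[
|\varphi_{s+t}-\varphi_s\varphi_t|
\le\theta^2(\E_\mu I_s^2)^{1/2}\mu(V^2)^{1/2}\le K\theta^2\sqrt s .
\]

Write $T=ns+t$ with $n=\lfloor T/s\rfloor$ and $0\le t<s$. Applying \eqref{key}
$n$ times and using $|\varphi_s|\le1$, we get
\[
|\varphi_T-\varphi_s^n\varphi_t|\le nK\theta^2\sqrt s\le K\theta^2T/\sqrt s .
\]
Also $|\varphi_t-1|\le|\theta|\,\E_\mu|I_t|\le K|\theta|\sqrt s$. Together with
\eqref{osc} at time $T$, these two bounds prove \eqref{blocks}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Fix $\iota\in\RR$ and $s>0$, take $\theta=\iota/\sqrt T$, and put
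$v_s^2:=\E_\mu I_s^2/s$. Under $\E_\mu$ the variable $I_s$ is centered and square
integrable. Hence, as $T\to\infty$,
\[
\varphi_s^{\lfloor T/s\rfloor}
=\Big(1-\frac{\iota^2sv_s^2}{2T}+o\Big(\frac1T\Big)\Big)^{\lfloor T/s\rfloor}
\longrightarrow e^{-\iota^2v_s^2/2}.
\]
By \eqref{blocks},
\[
\limsup_{T\to\infty}
\big|\E e^{\ii\iota I^x_T/\sqrt T}-e^{-\iota^2v_s^2/2}\big|
\le\frac{K\iota^2}{\sqrt s}.
\]
Let $s\to\infty$. Then $v_s^2\to v^2$ by \eqref{var}, and L\'evy's continuity
theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}\label{transfer}
Assumption \ref{a3} at $t=0$ shows that $\|x^h\|\le K_x$. Since
$p\le q\wedge r$, the $p$th moments of $X^x_t$ and $Y^{x^h,\Delta}_t$ are
therefore bounded by $K_x$. Let $T=k\tau$. The left-hand side of \eqref{clt}
equals
\[
\frac{I^x_T}{\sqrt T}
+\frac1{\sqrt T}\int_0^T\big(f(Y^{x^h,\Delta}_t)-f(X^x_t)\big)\dd t .
\]
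The first term converges in distribution to $\mathscr N(0,v^2)$ by Proposition
\ref{exact}. By \eqref{CS} with $a=\gamma$ and Assumption \ref{a3}, the second
has $L^1$-norm at most $K_x\sqrt T\,|\Delta^\alpha|^\gamma$, which tends to $0$
by \eqref{regime}. This proves \eqref{clt}. \qed

\appendix
\section{Weakly convergent discretizations}\label{weak}
Remark 2 of \cite{CDHS} describes a variant in which Assumption \ref{a3} is
replaced by a weak error bound on a class $\mathfrak C$ of test functionals.
Section \ref{transfer} is then unavailable, but Lemma \ref{mult} can be applied
to the discretization itself. The class is left unspecified in \cite{CDHS}. We
assume that it contains a family $\mathfrak C_0$ of bounded continuous functions
which determines weak convergence on $E$, for instance $\mathcal C^3_b(\RR^d)$.

\begin{prop}
Let Assumptions \textup{\ref{a1}--\ref{a2}} and \eqref{condY} hold, let
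$f\in\mathcal C_{p,\gamma}$, and suppose that
\begin{equation}\label{weakerr}
\lim_{|\Delta|\to0}\,\sup_{t\ge0}|\E g(X^x_t)-\E g(Y^{x^h,\Delta}_t)|=0
\qquad\forall\;x\in E,\ g\in\mathfrak C_0 .
\end{equation}
Then the conclusion of Theorem \textup{\ref{LLN}} holds. If also \eqref{condX}
holds and $p(1+\tilde q)\le q$, then \eqref{clt} holds whenever $|\Delta|\to0$,
$k\tau\to\infty$ and $\sqrt{k\tau}\,|\mu^\Delta(f)-\mu(f)|\to0$.
\end{prop}

If the weak error for $f$ is at most $K|\Delta^\alpha|$ uniformly in $t$, then
letting $t\to\infty$ gives $|\mu^\Delta(f)-\mu(f)|\le K|\Delta^\alpha|$ by (F2).
In that case the last condition follows from
$\sqrt{k\tau}\,|\Delta^\alpha|\to0$.

\begin{proof}
We work along a sequence of step-sizes with $|\Delta|\to0$. By \eqref{weakerr},
$Y^{y^h,\Delta}_t\to X^y_t$ in distribution for all $t$ and $y$, and in
particular $y^h\to y$. Letting $t\to\infty$ in \eqref{weakerr} shows that
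$\mu^\Delta\to\mu$ weakly, so $\mu^\Delta(f)\to\mu(f)$ by (F2). Step 1 in the
proof of Theorem \ref{LLN} uses only Assumption \ref{a2}, so the strong LLN
follows. It remains to prove \eqref{clt} with $\mu^\Delta(f)$ in place of
$\mu(f)$.

Define $I^\Delta_t$, $\varphi^\Delta_t$ and $V^\Delta$ as before, from the
discretization and $\mu^\Delta$. By Lemma \ref{basicY}, we have
$V^\Delta(y)\le K(1+\|y\|)^{q/2}$, and the proof of Lemma \ref{mult} applies for
grid times, with $K$ independent of $\Delta$. Fix $s>0$ and use blocks of length
$t_m$, where $m=\lceil s/\tau\rceil$. As $3p/2\le q$, the moments
$\E_{\mu^\Delta}|I^\Delta_{t_m}|^3$ are bounded in $\Delta$. Hence
\[
\varphi^\Delta_{t_m}=1-\tfrac12\theta^2\,\E_{\mu^\Delta}|I^\Delta_{t_m}|^2
+\mathcal O(|\theta|^3)\quad\text{uniformly in }\Delta .
\]
The proof of Proposition \ref{exact} therefore goes through with $T=k\tau$,
provided that $\E_{\mu^\Delta}|I^\Delta_{t_m}|^2\to\E_\mu I_s^2$. These two
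variances equal $2\mu^\Delta\big((f-\mu^\Delta(f))G^\Delta\big)+\mathcal O(\tau)$
and $2\mu\big((f-\mu(f))G\big)$, respectively, where
\[
G^\Delta(y):=\tau\sum_{i=0}^{m-1}(t_m-t_i)\,\E f(Y^{y,\Delta}_{t_i}),\qquad
G(y):=\int_0^s(s-t)P_tf(y)\dd t .
\]

By (F2), $\E f(Y^{y^h,\Delta}_t)\to P_tf(y)$ for each $t$, and the convergence
is bounded in $t$. Thus $G^\Delta(y^h)\to G(y)$. By \eqref{coupY}, also
$G^\Delta(y_\Delta)\to G(y)$ whenever $y_\Delta\in E^h$ and $y_\Delta\to y$. The
Skorokhod representation theorem \cite[Theorem 11.7.2]{Dudley} provides random
variables $\xi_\Delta$ with law $\mu^\Delta$ that converge a.s.\ to some $\xi$
with law $\mu$. Then
\[
\big(f(\xi_\Delta)-\mu^\Delta(f)\big)G^\Delta(\xi_\Delta)
\longrightarrow\big(f(\xi)-\mu(f)\big)G(\xi)\quad\text{a.s.}
\]
The left-hand side is at most $K_s(1+\|\xi_\Delta\|)^{p(1+\tilde q)/2}$ in
absolute value, so it is bounded in $L^2$. Hence the expectations converge, as
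required.
\end{proof}

\end{document}
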